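\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\ave}[1]{\langle #1 \rangle}
\newcommand{\superop}{{\cal E}}
\newcommand{\relent}[2]{{\cal S}( #1 \| #2 )}
\newcommand{\priv}{{\cal J}}

\begin{document}

\title{Quantum channel capacities at low cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We consider an arbitrary finite-dimensional quantum channel with a unique
input state of zero cost.  We show that, at small cost $\beta$ per use,
each of its classical, private, quantum, entanglement-assisted and two-way
assisted capacities equals $\kappa\,\beta\ln(1/\beta)+O(\beta)$.  In every
case $\kappa$ is an eigenvalue of an explicit operator on the input of a
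single channel use.  No degradability or additivity is assumed.  This
decides exactly when each capacity per unit cost is infinite.  We also show
that the $O(\beta)$ term can contain the unconstrained quantum capacity of
any channel.

\section{Cost and capacity}

This paper is about communication in which silence is free and every other
signal must be paid for.  Schumacher and Westmoreland \cite[Section 3]{sw}
studied a sender who chooses among a free output state $\rho_0$ and output
states $\rho_k$ of cost $c_k>0$.  They showed that the Holevo quantity
$\chi$ and the average cost $c$ satisfy
\begin{equation}
  \sup\frac{\chi}{c}=\max_k\frac{\relent{\rho_k}{\rho_0}}{c_k},
  \label{swformula}
\end{equation}
where $\relent{\rho}{\sigma}=\tr\rho(\ln\rho-\ln\sigma)$ is the relative
entropy.  This ``cost effectiveness'' is infinite just when some signal
leaves the support of $\rho_0$.  We will determine when, and how fast, it
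diverges if the codewords may be entangled, and if the information sent is
private or quantum.

Let Alice's input $A$, of dimension $d\geq2$, reach Bob's system $B$
through a channel $\superop(\rho)=\tr_E V\rho V^\dagger$, where $V$ is an
isometry from $A$ to $BE$.  The environment $E$ belongs to Eve.  All systems
are finite-dimensional.  Logarithms are natural, and the logarithm of a
positive operator is taken on its support.

Cost is measured by an observable $G\geq0$ on $A$ whose kernel is spanned by
one state $\ket0$.  We call the orthogonal states {\em excited} and put
$\Pi=1-\proj0$.  If $g$ is the least positive eigenvalue of $G$, then
$\Pi\leq G/g$.  A budget $\beta$ means that the expected total cost of $n$
uses is at most $n\beta$.  Six capacities, all for vanishing error, will
concern us.  We need the following facts about them.
\begin{enumerate}
\item The classical capacity is
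  $C(\beta)=\lim_n\frac1n\max I(U:B^n)$.  The maximum is over ensembles of
  states of $A^n$ within the budget, labeled by a classical variable $U$
  \cite{holevo}.
\item The entanglement-assisted classical capacity $C_E(\beta)$ is the
  maximum of $S(A)+S(B)-S(E)$ over states of $A$ with $\ave G\leq\beta$
  \cite{holevo}.
\item The quantum and private capacities $Q(\beta)$ and $P(\beta)$ are both
  at least the coherent information $S(B)-S(E)$ of any input with
  $\ave G\leq\beta$.  The first equals the regularized coherent information
  within the budget, and both are at most
  \begin{equation}
    \limsup_n\frac1n\max\,[\,I(U:B^n)-I(U:E^n)\,]  \label{privreg}
  \end{equation}
  \cite{wildeqi}.  (For $Q$, use the identity of \cite{privacy}: coherent
  information is such a difference for an ensemble of pure states.)
\item If Alice and Bob may interleave the channel uses with arbitrary local
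  operations and public two-way classical communication (LOCC), they can
  generate entanglement at a rate $Q_2(\beta)$ and secret key at a rate
  $K(\beta)\geq Q_2(\beta)$.  The budget applies to the inputs averaged
  over all measurement outcomes \cite{dsw}.  The local memories may have
  any finite size.
\end{enumerate}
The corresponding {\em capacities per unit cost} are
$\sup_\beta C(\beta)/\beta$, and so on.

Capacity per unit cost was developed for classical channels by Verd\'u
\cite{verdu}.  Jarzyna \cite{jarzyna} treated classical-quantum channels,
and Ding, Pavlichin and Wilde \cite{dpw} treated quantum inputs and several
of our tasks.  Their single-letter formulas for the unassisted tasks assume
additive Holevo information or degradability.  For general channels the
limits over $n$ are a real obstacle.  Holevo information and private
capacity are not additive \cite{hastings,lwzg}, quantum capacity can be
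superactivated \cite{smithyard}, and no fixed $n$ suffices to detect it
\cite{cubitt}.

The work closest to ours is that of Siddhu \cite{siddhu} and of Singh and
Datta \cite{singhdatta}.  They computed the ``log-singularity'' of the
one-use coherent information near a pure input, which supplies a lower bound
on $Q(\beta)$.  We will show that no code of any length improves on its
leading term, even for private communication.

Matching upper bounds are known in special settings.  Degradable channels
have single-letter capacities $Q$ and $P$ \cite{wildeqi}, and so does $Q$
for channels close to the identity \cite{lownoise}.  Falco {\em et al.}
\cite{falco} and Pirandola \cite{pirandola} recently found the
energy-constrained two-way capacities of the bosonic pure-loss channel, and
Pirandola \cite{pirandolaAD} bounded those of amplitude damping.  Zhuang
\cite{zhuang} estimated $Q$ and $P$ per photon for weak thermal noise by
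means of a degradable extension.  Our theorem needs neither weak noise nor
symmetry, though it does not cover infinite-dimensional channels.

Section 2 states the theorem.  Sections 3--4 develop an expansion of the
entropy whose error does not depend on the size of the surrounding systems.
Sections 5--6 apply it to one-way communication, and Section 7 treats
two-way protocols by a relative entropy argument.  Section 8 takes up
additivity, and Section 9 contains some closing remarks.

\section{Detecting an excitation}

When Alice is idle, Bob and Eve share the pure state $\ket\Phi=V\ket0$, with
marginals $\sigma^B$ and $\sigma^E$.  Let $\pi_0^B$ project onto the support
of $\sigma^B$ and let $\pi_1^B=1-\pi_0^B$.  Define $\pi_0^E$ and $\pi_1^E$
in the same way.  The outcome $\pi_1^B$ never occurs for an idle input, so
we may think of it as the click of a detector without dark counts.  An
excitation can produce four patterns of clicks, described by the operators
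\begin{equation}
  M_{be}=\Pi V^\dagger(\pi_b^B\otimes\pi_e^E)V\Pi,\qquad b,e\in\{0,1\}.
\end{equation}
These are positive, sum to $\Pi$, and do not depend on the choice of $V$.
For example, $M_{10}$ gives the probability that Bob's detector clicks and
Eve's does not.  We abbreviate $\Delta=M_{10}-M_{01}$.

For a Hermitian operator $M$ with $M\ket0=0$, define
\begin{equation}
  \kappa(M)=\min\{\kappa\geq0:\ M\leq\kappa G\}.
\end{equation}
This is the largest eigenvalue of $G^{-1/2}MG^{-1/2}$, with the inverse
taken on the excited subspace.  If $\kappa(M)>0$, some excited unit vector
$\ket x$ has $\bra xM\ket x=\kappa(M)\bra xG\ket x$.

\begin{quote}
{\bf Theorem:} {\em For every channel $\superop$ and cost $G$ as above, as
$\beta\to0$,}
\begin{align*}
  C(\beta)&=\kappa(M_{10}+M_{11})\,\beta\ln(1/\beta)+O(\beta),\\
  Q(\beta),\ P(\beta)&=\kappa(M_{10}-M_{01})\,\beta\ln(1/\beta)+O(\beta),\\
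  Q_2(\beta),\ K(\beta)&=\kappa(M_{10})\,\beta\ln(1/\beta)+O(\beta),\\
  C_E(\beta)&=\kappa(\Pi+M_{10}-M_{01})\,\beta\ln(1/\beta)+O(\beta).
\end{align*}
\end{quote}
Unless we say otherwise, the constant in $O(\cdot)$ depends only on the
channel and on $G$.  In particular it never depends on the block length or
on the dimensions of other systems.  We assume $\beta\leq1/2$ throughout.

The formulas have a simple reading.  An excitation occupies one of about
$1/\beta$ positions, and so it can carry $\ln(1/\beta)$ units of
information.  For classical communication every click of Bob's counts.  For
private or quantum communication Eve's clicks must be subtracted.  With
two-way communication, the clicks that Eve alone receives do no harm.

The difficulty lies in the converses.  An excitation may alter the noisy
states of Bob and Eve without producing any click, and it may be entangled
with all the other inputs.  We need an estimate of its effect that holds
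uniformly in this entanglement.

\section{Entropy of a perturbed vector}

Let $t$ be a vector of a bipartite system, not necessarily normalized, with
reduced operators $t^{(1)}$ and $t^{(2)}$.  Write
\begin{equation}
  F(t)=-\tr t^{(1)}\ln t^{(1)}=-\tr t^{(2)}\ln t^{(2)} .
\end{equation}
The second derivative of $F$ was studied by Gour and Friedland \cite{gour},
and it can diverge when $t$ has vanishing Schmidt coefficients.  The
following expansion avoids the divergence by including the perturbation in
the argument of the logarithm.

\begin{quote}
{\bf Lemma 1:} {\em Let $t$ and $\delta$ be bipartite vectors, and let
$\mu\geq\delta^{(1)}$ and $\nu\geq\delta^{(2)}$.  Put $L=t^{(1)}+\mu$,
$R=t^{(2)}+\nu$ and $\eta=\tr\mu+\tr\nu$.  Then
\begin{align*}
  F(t+\delta)={}&F(t)-2\re\bra\delta(1+\ln t^{(1)})\otimes1\ket t\\
   &-\bra\delta\ln(L\otimes1+1\otimes R)\ket\delta+O(\eta),
\end{align*}
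where the constant is absolute.}
\end{quote}

To prove this we regard $t$ and $\delta$ as matrices $T$ and $D$, and we
transpose the operators on the second factor.  Then $L=TT^\dagger+\mu$ and
$R=T^\dagger T+\nu$.  Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm, and let
\begin{equation}
  \Omega(T)=\ln(TT^\dagger)\,T=T\ln(T^\dagger T).
\end{equation}
(This is a matrix version of the map of Kalton and Peck \cite{kaltonpeck}.)
Denote the matrix form of $\ln(L\otimes1+1\otimes R)$ by $\ell_{L,R}$.  In
eigenbases of $L$ and $R$, with eigenvalues $l_j$ and $r_k$, it multiplies
the $(j,k)$ entry of a matrix by $\ln(l_j+r_k)$.  We need two facts about
$\Omega$.

The first is that
\begin{equation}
  \|(\ln X)T-\Omega(T)\|_2^2\leq\tr(X-TT^\dagger)
  \quad\text{whenever }X\geq TT^\dagger .  \label{factone}
\end{equation}
Let $p_j$ and $q_k$ be the positive eigenvalues of $TT^\dagger$ and $X$, and
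let $w_{jk}$ be the squared overlaps of their eigenvectors.  Since
$\ln^2y\leq y-2+1/y$, the left-hand side is
\begin{align*}
  \sum_{j,k}w_{jk}\,p_j\ln^2\frac{q_k}{p_j}
  &\leq\sum_{j,k}w_{jk}\Big(q_k-2p_j+\frac{p_j^2}{q_k}\Big)\\
  &\leq\tr X-2\tr TT^\dagger+\tr\,(TT^\dagger X^{-1}TT^\dagger).
\end{align*}
The last trace is at most $\tr TT^\dagger$, which proves
Equation~\ref{factone}.  Taking adjoints gives the same bound for
multiplication on the right.

The second fact is that any two matrices $T_1,T_2$ of the same shape satisfy
\begin{equation}
  \big\|\Omega(T_1)-\Omega(T_2)
   -\ell_{T_1T_1^\dagger,\,T_2^\dagger T_2}(T_1-T_2)\big\|_2
  \leq c\,\|T_1-T_2\|_2 ,  \label{facttwo}
\end{equation}
with an absolute constant $c$.  This follows from the divided difference
method of Birman and Solomyak \cite{birman}.  Let $f(x)=x\ln x^2$.  The
function
\[
  \frac{f(x)-f(y)}{x-y}-\ln(x^2+y^2)
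\]
extends continuously to the punctured plane and is homogeneous of degree
zero, so its modulus has a bound $c_0$.  Form the Hermitian matrices
\[
  H_i=\begin{pmatrix}0&T_i\\T_i^\dagger&0\end{pmatrix}.
\]
Between an eigenvector of $H_1$ with eigenvalue $x$ and one of $H_2$ with
eigenvalue $y$, the matrix element of $f(H_1)-f(H_2)$ is
$(f(x)-f(y))/(x-y)$ times that of $H_1-H_2$.  (Both elements vanish if
$x=y$.)  Hence
\[
  \|f(H_1)-f(H_2)-\ell_{H_1^2,H_2^2}(H_1-H_2)\|_2\leq c_0\|H_1-H_2\|_2 .
\]
The matrices $H_i^2$ are block diagonal, and the upper right block of
$f(H_i)$ is $\Omega(T_i)$.  That block of the inequality gives
Equation~\ref{facttwo} with $c=\sqrt2\,c_0$.

Now put $T(s)=T+sD$ for $0\leq s\leq1$, and apply Equation~\ref{facttwo} to
the enlarged matrices
\[
  T_1=\begin{pmatrix}T(s)&\sqrt\mu\\0&0\end{pmatrix},\qquad
  T_2=\begin{pmatrix}T&0\\\sqrt\nu&0\end{pmatrix}.
\]
We have $\|T_1-T_2\|_2^2\leq2\eta$.  Also $T_1T_1^\dagger=L(s)\oplus0$ and
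$T_2^\dagger T_2=R\oplus0$, where $L(s)=T(s)T(s)^\dagger+\mu$.  The upper
left block therefore reads
\[
  (\ln L(s))\,T(s)-T\ln R=s\,\ell_{L(s),R}(D)+O(\sqrt\eta),
\]
the error being measured in $\|\cdot\|_2$.  By Equation~\ref{factone}, the
left-hand side equals $\Omega(T(s))-\Omega(T)+O(\sqrt\eta)$.

Since $DD^\dagger\leq\mu$, we have $L/3\leq L(s)\leq3L$.  The logarithm is
operator monotone, so replacing $L(s)$ by $L$ changes
$\tr D^\dagger\ell_{L(s),R}(D)$ by at most $\|D\|_2^2\ln3$.  As
$\|D\|_2^2\leq\eta/2$, we obtain
\begin{equation}
  \tr D^\dagger[\Omega(T(s))-\Omega(T)]
  =s\bra\delta\ln(L\otimes1+1\otimes R)\ket\delta+O(\eta). \label{gradient}
\end{equation}
Finally, $F(T)=-\frac12\tr H^2\ln H^2$ for the Hermitian matrix $H$ formed
from $T$, and $x^2\ln x^2$ is continuously differentiable.  Thus
\[
  \frac{d}{ds}F(T(s))=-2\re\tr D^\dagger[\Omega(T(s))+T(s)] .
\]
Inserting Equation~\ref{gradient} and integrating from $0$ to $1$ proves
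Lemma 1.

\section{Comparing channels}

Suppose that the channel input $A$ is correlated with a system $W$, which
might consist of the outputs of other channel uses.  Purify $AW$ with a
system $Z$, and write the pure state as
\[
  \ket\psi=\ket0\otimes\ket v+\ket{\psi_1},\qquad
  \ket{\psi_1}=\Pi\ket\psi,\qquad \epsilon=\ave\Pi .
\]
Let $\omega_0$ and $\omega_1$ be the reduced operators on $W$ of $\psi$ and
$\psi_1$, so that $\omega_0=v^W+\omega_1$.  Let $\zeta_0$ and $\zeta_1$ be
the corresponding operators on $Z$, and define
\begin{equation}
  \Lambda_{be}=-\ln(\omega_b\otimes1^Z+1^W\otimes\zeta_e).
\end{equation}
Neither $v$ nor $\Lambda_{be}$ depends on the channel.

We compute $S(BW)$ by applying Lemma 1 across the cut $BW:EZ$, with
$t=\Phi\otimes v$ and $\delta=V\psi_1$.  Any positive operator on $BW$ is at
most $d_B\,1^B$ tensored with its marginal on $W$.  We may therefore take
\[
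  \mu=d_B\,1^B\otimes\omega_1,\qquad\nu=d_E\,1^E\otimes\zeta_1,
\]
for which $\eta=(d_B^2+d_E^2)\epsilon$.

The zeroth-order term is $F(v)+\|v\|^2S(\sigma^B)$.  In the first-order term
only $\ln\sigma^B$ contributes, because $\delta$ is orthogonal to every
vector of the form $\Phi\otimes v'$.  Together these terms give
$F(v)+\ave\Theta$, where
\[
  \Theta=S(\sigma^B)\proj0-\Pi V^\dagger(\ln\sigma^B)V\proj0
   -\proj0V^\dagger(\ln\sigma^B)V\Pi
\]
is an operator on $A$ alone.

For the second-order term, let $\lambda$ be the least positive eigenvalue of
$\sigma^B$, which is also that of $\sigma^E$.  Then
\[
  \lambda L'\leq L\leq d_BL',\qquad
  L'=\pi_0^B\otimes\omega_0+\pi_1^B\otimes\omega_1 ,
\]
and likewise for $R$ with $R'=\pi_0^E\otimes\zeta_0+\pi_1^E\otimes\zeta_1$.
By operator monotonicity, replacing $L,R$ by $L',R'$ costs $O(\epsilon)$.
But
$-\ln(L'\otimes1+1\otimes R')=\sum_{b,e}\pi_b^B\otimes\pi_e^E\otimes
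\Lambda_{be}$.  We conclude that
\begin{equation}
  S(BW)=F(v)+\ave\Theta+\sum_{b,e}\ave{M_{be}\otimes\Lambda_{be}}
   +O(\epsilon),  \label{master}
\end{equation}
where all expectations are taken in $\psi$.  This formula has three
consequences.

First, suppose that $\widetilde V$, with output $\widetilde B$, has the same
four operators $M_{be}$ as $V$.  Then
\begin{equation}
  S(BW)-S(\widetilde BW)=\ave{\Theta-\widetilde\Theta}+O(\epsilon).
  \label{replace}
\end{equation}
The main term is linear in the state of $A$.

Second, exchange the roles of Bob and Eve.  This swaps $M_{10}$ with
$M_{01}$ and fixes $M_{00}$ and $M_{11}$.  It also fixes $\Theta$, since
$(\ln\sigma^B)\ket\Phi=(\ln\sigma^E)\ket\Phi$.  Subtracting the two versions
of Equation~\ref{master},
\begin{equation}
  S(BW)-S(EW)=\ave{\Delta\otimes\Gamma}+O(\epsilon),\qquad
  \Gamma=\Lambda_{10}-\Lambda_{01}.  \label{linear}
\end{equation}
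So this difference depends on the channel only through $\Delta$, and does so
{\em linearly}, up to an error proportional to the excitation probability.

Third, take $W$ trivial and the input $(1-\epsilon)\proj0+\epsilon\proj x$,
with $\ket x$ excited.  On $\psi_1$, the operator $\Lambda_{1e}$ acts as
$-\ln2\epsilon$ and $\Lambda_{0e}$ acts as $-\ln(1+\epsilon)$.  Hence
\begin{equation}
\begin{aligned}
  S(B)&=S(\sigma^B)+\bra xM_{10}+M_{11}\ket x\,\epsilon\ln(1/\epsilon)
    +O(\epsilon),\\
  S(E)&=S(\sigma^B)+\bra xM_{01}+M_{11}\ket x\,\epsilon\ln(1/\epsilon)
    +O(\epsilon).
\end{aligned}  \label{logsing}
\end{equation}
These are the log-singularities of \cite{siddhu,singhdatta}.  Put
$\epsilon=\beta/\bra xG\ket x$ and use the ensemble of $\ket0$ and $\ket x$.
Then $\chi$, the coherent information, and $S(A)+S(B)-S(E)$ have
$\epsilon\ln(1/\epsilon)$ coefficients $\bra xM\ket x$, with
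$M=M_{10}+M_{11}$, $\Delta$ and $\Pi+\Delta$ respectively.  The best choice
of $\ket x$ proves the lower bounds on $C$, $Q$, $P$ and $C_E$ in the
theorem.

For the upper bounds we compare $\superop$ with a simple model.  Given any
four positive operators $M_{be}$ that sum to $\Pi$, we build a {\em standard
channel} in two steps.  The input is first split among four copies $A_{be}$
of $A$.  The state $\ket0$ goes to $\ket{0000}$, and an excited state
$\ket x$ goes to
\[
  \sum_{b,e}\big(\sqrt{M_{be}}\ket x\big)^{A_{be}}\otimes
  \ket{000}^{\rm others}.
\]
This map is an isometry.  The four parts are then distributed as follows.
\begin{itemize}
\item Bob receives $A_{10}$ and Eve receives $A_{01}$.
\item $A_{11}$ is measured in an orthonormal basis containing $\ket0$.  Both
  parties receive the result $X$.
\item $A_{00}$ is measured in an orthonormal basis $\ket{f_y}$ with
  $|\langle f_y|0\rangle|^2=1/d$.  Both parties receive the result $Y$.
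\end{itemize}
Each measurement is realized by the isometry $\ket y\mapsto\ket y\ket y$ in
its basis.  For an idle input, $A_{10}$, $A_{01}$ and $X$ are in the state
$\ket0$, while $Y$ is uniformly distributed.  So Bob clicks exactly when
$A_{10}$ or $X$ is excited, and Eve clicks exactly when $A_{01}$ or $X$ is
excited.  The standard channel therefore has the prescribed operators
$M_{be}$.

We will also use an elementary bound.  A state $\rho$ of a copy of $A$ with
excitation probability $q$ has
\begin{equation}
  S(\rho)\leq q\ln(d/\beta)+2\beta .  \label{maxent}
\end{equation}
This follows from $\relent\rho\tau\geq0$ for
$\tau=(1-\beta)\proj0+\beta\Pi/d$, whose trace is at most one.

\section{Private and quantum communication}

Consider first one use of the channel, on a state of $UAWW'$ in which $U$ is
classical and $W,W'$ are arbitrary.  Define
\begin{equation}
  \priv(W)=I(U:B|W)-I(U:E|W).
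\end{equation}
This is $S(BW)-S(EW)$ for the average state, minus the average of the same
quantity over the values of $U$.  Apply Equation~\ref{linear} to each of
these states.  Their excitation probabilities average to $\epsilon$, so
\begin{equation}
  \priv(W)=\phi_W(\Delta)+O(\epsilon),  \label{functional}
\end{equation}
where $\phi_W$ is a real linear functional determined by the input state.
The same functional serves for every channel.

We can learn about $\phi_W$ from channels that are easy to analyze.  For
$0\leq M\leq\Pi$, take the standard channel with $M_{10}=M$,
$M_{11}=\Pi-M$ and $M_{01}=M_{00}=0$.  Its operator $\Delta$ is $M$.  Eve
holds only a copy of the classical data $XY$, so for this channel
\[
  \priv_M(W)=I(U:A_{10}|XYW)\geq0
\]
by strong subadditivity.  Weak monotonicity, applied for each value of
$UXY$, gives $S(A_{10}|UXYW)+S(A_{10}|UXYW')\geq0$.  It follows that
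\begin{equation}
  \tfrac12[\priv_M(W)+\priv_M(W')]\leq S(A_{10})
   \leq\ave M\ln(d/\beta)+2\beta .  \label{testbound}
\end{equation}

Now let $\kappa=\kappa(\Delta)$.  Both $\kappa G$ and $\kappa G-\Delta$ are
positive, so there is a constant $a\geq1$ for which
\[
  M^+=\kappa G/a\quad\text{and}\quad M^-=(\kappa G-\Delta)/a
\]
lie between $0$ and $\Pi$.  Since $\Delta=aM^+-aM^-$, three applications of
Equation~\ref{functional} give
\[
  \priv(W)=a\priv_{M^+}(W)-a\priv_{M^-}(W)+O(\epsilon)
   \leq a\priv_{M^+}(W)+O(\epsilon).
\]
The same holds for $W'$.  By Equation~\ref{testbound} and
$\epsilon\leq\ave G/g$, our original channel satisfies
\begin{equation}
  \tfrac12[\priv(W)+\priv(W')]\leq\kappa\ave G\ln(1/\beta)
   +O(\ave G+\beta).  \label{oneuse}
\end{equation}

To pass to $n$ uses we employ the telescoping sum of Csisz\'ar and K\"orner
\cite{ck}, in both directions.  A similar pairing of two conditioning
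systems appears in the work of Smith, Smolin and Winter \cite{ssw}.  For the
$i$th use, put
\[
  W_i=B_1\cdots B_{i-1}E_{i+1}\cdots E_n,\qquad
  W_i'=E_1\cdots E_{i-1}B_{i+1}\cdots B_n .
\]
These systems are disjoint, and both exist before $V$ acts on $A_i$.
Exchanging Eve's systems for Bob's one at a time,
\[
  I(U:B^n)-I(U:E^n)=\sum_i\priv_i(W_i)=\sum_i\priv_i(W_i').
\]
We average the two sums and apply Equation~\ref{oneuse} to each use.  Since
$\sum_i\ave G_i\leq n\beta$,
\begin{equation}
  I(U:B^n)-I(U:E^n)\leq n\,[\,\kappa(\Delta)\,\beta\ln(1/\beta)+O(\beta)\,]
  \label{privatebound}
\end{equation}
for every $n$ and every ensemble within the budget.  In view of
Equation~\ref{privreg}, this completes the proof for $Q$ and $P$.

Equation~\ref{privatebound} survives if Alice also has free use of any side
channel whose outputs $B_s$ and $E_s$ are symmetric under exchange
\cite{ssw}.  By that symmetry, the difference
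$I(U:B^nB_s)-I(U:E^nE_s)$ can be written with $B_s$ in both terms, or with
$E_s$ in both terms.  We need only include $B_s$ in every $W_i$ and $E_s$ in
every $W_i'$.  Thus the resource used for superactivation in
\cite{smithyard} does not change the leading term.

\section{Classical communication}

Let $\widetilde V$ be the standard channel with the same four operators as
$V$.  Given a state of $A^n$, replace $V$ by $\widetilde V$ one use at a
time.  At each step we apply Equation~\ref{replace}, with $W$ consisting of
Bob's other outputs.  The result is
\[
  S(B^n)-S(\widetilde B^n)=\sum_i\ave{\Theta-\widetilde\Theta}_i
   +O\Big(\sum_i\ave\Pi_i\Big).
\]
In the Holevo quantity of an ensemble, the linear terms cancel between the
average state and the members.  For an ensemble within the budget, then,
\begin{equation}
  I(U:B^n)=I(U:\widetilde B^n)+O(n\beta).  \label{chireplace}
\end{equation}

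For the standard channel we write
\[
  I(U:\widetilde B^n)=I(U:Y^n)+I(U:A_{10}^nX^n|Y^n).
\]
Because $U$ and $Y^n$ are classical, the second term is at most
$S(A_{10}^nX^n)$.  Subadditivity and Equation~\ref{maxent} bound this by
\[
  \sum_i\ave{M_{10}+M_{11}}_i\ln(d/\beta)+4n\beta .
\]
The first term is at most $\sum_i[\ln d-H(Y_i|UY_1\cdots Y_{i-1})]$.  Given
the conditioning variables, the $i$th copy of $A_{00}$ is in some state
$\rho$ with excitation probability $q$.  The distribution
$p_y=\bra{f_y}\rho\ket{f_y}$ satisfies
\[
  \ln d-H(p)\leq d\sum_y(p_y-1/d)^2\leq d\,\big\|\rho-\proj0\big\|_2^2
   \leq2dq .
\]
The average of $q$ is $\ave{M_{00}}_i$, so $I(U:Y^n)=O(n\beta)$.  Together
with Equation~\ref{chireplace}, these estimates give
$C(\beta)\leq\kappa(M_{10}+M_{11})\,\beta\ln(1/\beta)+O(\beta)$.

With entanglement assistance only one use need be considered.  Take $W$
trivial in Equation~\ref{linear}, and apply that equation both to $V$ and to
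the identity channel, for which $\Delta=\Pi$.  Adding the results,
\[
  S(A)+S(B)-S(E)=\ave{(\Pi+\Delta)\otimes\Gamma}+O(\epsilon).
\]
Here $\Pi+\Delta\geq0$ and
$\Gamma=\ln(1+\zeta_1)-\ln(\epsilon+\zeta_0)\leq\ln(2/\epsilon)$.  Since
$\epsilon\geq\ave G/\|G\|$, the main term is at most
$\kappa(\Pi+\Delta)\ave G\ln(2\|G\|/\ave G)$.  This expression increases
with $\ave G$ when $\ave G$ is small, and setting $\ave G=\beta$ proves the
formula for $C_E$.

\section{Two-way communication}

We begin with a protocol.  Suppose $\kappa(M_{10})>0$, and let $\ket x$ be
an excited state that attains it.  In a block of
$N=\lceil\bra xG\ket x/\beta\rceil$ uses, Alice sends one excitation whose
position is entangled with her memory:
\[
  \frac1{\sqrt N}\sum_{j=1}^N\ket j\otimes\ket{0\cdots0\,x\,0\cdots0},
\]
where $x$ stands in position $j$.  Bob measures the projector
$(\pi_0^B)^{\otimes N}$ and announces the result.  This reveals whether
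there was a click, but not where.  A click has probability
$p=\bra xM_{10}+M_{11}\ket x$.  In the $j$th term it leaves
$\ket\xi=\pi_1^BV\ket x/\sqrt p$ in position $j$ and $\ket\Phi$ elsewhere.

Given a click, Bob's state is a uniform mixture of $N$ states with
orthogonal supports, so $S(B^N)\geq\ln N+(N-1)S(\sigma^B)$.  Each of Eve's
systems is in the state $(1-1/N)\sigma^E+\xi^E/N$.  Apply
Equation~\ref{logsing} to the isometry $\ket0\mapsto\ket\Phi$,
$\ket1\mapsto\ket\xi$, and use subadditivity, to get
\[
  S(E^N)\leq NS(\sigma^B)+\frac{\bra xM_{11}\ket x}{p}\ln N+O(1).
\]
The conditional state of Alice, Bob and Eve is pure.  By the hashing
inequality \cite{dw}, entanglement can be distilled from many such blocks at
the rate $S(B^N)-S(E^N)$ per click.  The yield per block is therefore at
least $\bra xM_{10}\ket x\ln N-O(1)$.  Dividing by $N$ gives the lower bound
on $Q_2$ and $K$.

For the converse we use the relative entropy of entanglement
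$E_r(\rho)=\min_\tau\relent\rho\tau$, the minimum being over separable
states \cite{vp}.  Its regularization
$E_r^\infty(\rho)=\lim_mE_r(\rho^{\otimes m})/m$ vanishes on separable
states and cannot increase under LOCC.  We will bound its increase in one
channel use.  This strategy, with excitations counted over many copies, was
used for the pure-loss channel by Falco {\em et al.} \cite{falco}, who rely
on the symmetry of that channel.  In place of symmetry we compare with an
entanglement-breaking channel, adapting an idea of Christandl and
M\"uller-Hermes \cite{cmh}.

\begin{quote}
{\bf Lemma 2:} {\em There is a constant $s\in(0,1]$, depending only on
$\superop$ and $\ket0$, with the following property.  If Alice holds $A'A$
and Bob holds $B'$ in any state $\rho$, then sending $A$ through the channel
increases $E_r^\infty$ by at most
\[
  \ave{M_{10}}\ln(1/\beta)+\ave\Pi\ln(1/s^2)+\beta .
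\]}
\end{quote}

Divide the space of $BE$ with three orthogonal projectors,
\[
  \proj\Phi,\qquad J=\pi_1^B\otimes\pi_0^E,\qquad J'=1-\proj\Phi-J .
\]
We suppress every excitation by a constant factor, and suppress the events
$J$ by a further factor $\sqrt\beta$:
\begin{equation}
  V_{\theta\varphi}=\Big[\proj\Phi+se^{i\theta}
   \big(J'+\sqrt\beta\,e^{i\varphi}J\big)\Big]V .
\end{equation}
Our first claim is that, for a suitable $s$, there are entanglement-breaking
channels ${\cal B}_\theta$ such that
\begin{equation}
  \tr_EV_{\theta\varphi}(\,\cdot\,)V_{\theta\varphi}^\dagger
   \preceq(1+\beta)\,{\cal B}_\theta .  \label{dominate}
\end{equation}
Here $\preceq$ means that the difference is completely positive.

Choose a basis $\ket0,\ldots,\ket{d-1}$ of $A$.  The Choi vector
$\sum_x\ket x\otimes V_{\theta\varphi}\ket x$ equals $u+\sqrt\beta\,w+z$,
where $u=\ket0\ket\Phi+u_1$ and
\begin{align*}
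  u_1&=se^{i\theta}\textstyle\sum_{x\geq1}\ket x\otimes
    (\pi_0^B\otimes\pi_0^E)V\ket x,\\
  w&=se^{i(\theta+\varphi)}\textstyle\sum_{x\geq1}\ket x\otimes JV\ket x,\\
  z&=se^{i\theta}\textstyle\sum_{x\geq1}\ket x\otimes\pi_1^EV\ket x .
\end{align*}
The squared norms of these three vectors sum to $s^2(d-1)$, and all three
lie in the range of $\Pi$ on the first factor.  Tracing over $E$ removes the
cross terms between $z$ and the rest.  By the Cauchy--Schwarz inequality,
$(u+\sqrt\beta w)(u+\sqrt\beta w)^\dagger\leq(1+\beta)(uu^\dagger+ww^\dagger)$.
The Choi operator is therefore at most $1+\beta$ times
\begin{equation}
  \proj0\otimes\sigma^B+N_\theta+N_\theta^\dagger+s^2d\;\Pi\otimes1^B,
  \label{choi}
\end{equation}
where
\[
  N_\theta=se^{i\theta}\sum_{x\geq1}\ket x\!\bra0\otimes
   \tr_E\big[(\pi_0^B\otimes\pi_0^E)V\ket x\!\bra\Phi\big].
\]
Each partial trace here acts within the support of $\sigma^B$, has trace
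norm at most one, and has trace $\bra\Phi V\ket x=0$.  Thus
$\tr_BN_\theta=0$ and $\|N_\theta+N_\theta^\dagger\|_2\leq s\sqrt{2d}$.

Set $\lambda'=\min(\lambda,1/d_B)$ and $s=\lambda'/\sqrt{2d}$, so that
$s^2d\leq1/d_B$.  Replacing $s^2d$ by $1/d_B$ in Equation~\ref{choi} gives a
larger operator, whose partial trace over $B$ is the identity.  It is the
sum of
\[
  \proj0\otimes(\sigma^B-\lambda'\pi_0^B)
  +\Pi\otimes(1^B/d_B-\lambda'\pi_0^B)
  \quad\text{and}\quad
  \lambda'\,1\otimes\pi_0^B+N_\theta+N_\theta^\dagger .
\]
The first of these is plainly separable.  So is the second, by the theorem
of Gurvits and Barnum \cite{gb} that $1+H$ is separable for every Hermitian
bipartite $H$ with $\|H\|_2\leq1$.  The sum is thus the Choi operator of an
entanglement-breaking channel ${\cal B}_\theta$, and
Equation~\ref{dominate} follows.

Next we undo the suppression on $m$ copies.  Imagine measuring the three
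projectors on each copy of $BE$.  Let $\Pi_{kj}$ project onto the outcomes
in which exactly $k$ copies give $J$ or $J'$, and exactly $j$ give $J$.
Then
\[
  V_{\theta\varphi}^{\otimes m}=\sum_{k,j}(se^{i\theta})^k
   (\sqrt\beta\,e^{i\varphi})^j\,\Pi_{kj}V^{\otimes m}.
\]
Fix $\gamma>0$, and put $k_0=m(\ave\Pi+\gamma)$ and
$j_0=m(\ave{M_{10}}+\gamma)$.  Let $\widehat V$ be the sum of
$\Pi_{kj}V^{\otimes m}$ over $k\leq k_0$ and $j\leq j_0$, and let
$\widehat\superop=\tr_E\widehat V(\,\cdot\,)\widehat V^\dagger$.  Fourier
inversion expresses $\widehat V$ as the average over uniform phases of
$h(\theta,\varphi)V_{\theta\varphi}^{\otimes m}$, where
\[
  h(\theta,\varphi)=\sum_{k,j}s^{-k}\beta^{-j/2}e^{-i(k\theta+j\varphi)}
\]
and the sum runs over the retained pairs $0\leq j\leq k\leq m$.  The average
of $|h|^2$ is at most $(m+1)^2s^{-2k_0}\beta^{-j_0}$.  We apply the
Cauchy--Schwarz inequality to the Choi vectors, and then
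Equation~\ref{dominate} to each tensor factor.  This yields
\begin{equation}
  \widehat\superop\preceq b_m{\cal B},\qquad
  b_m=(m+1)^2s^{-2k_0}\beta^{-j_0}(1+\beta)^m,  \label{blockdominate}
\end{equation}
where ${\cal B}$, the average of ${\cal B}_\theta^{\otimes m}$, is again
entanglement breaking.

Write $\widehat\superop(\rho^{\otimes m})=p_m\hat\rho_m$, with $\hat\rho_m$
normalized.  By the law of large numbers $p_m\to1$.  Since $\widehat V$ is
$V^{\otimes m}$ followed by a projection, the trace distance between
$\hat\rho_m$ and $\superop(\rho)^{\otimes m}$ tends to zero.  Let $\tau$ be
a separable state that attains $E_r(\rho^{\otimes m})$.  Complete
$\widehat\superop$ to a channel by adding an orthogonal failure flag.
Monotonicity of relative entropy, followed by Equation~\ref{blockdominate},
gives
\begin{align*}
  E_r(\rho^{\otimes m})
  &\geq p_m\,\relent{\hat\rho_m}{\widehat\superop(\tau)}-\ln2\\
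  &\geq p_m\big[\,\relent{\hat\rho_m}{{\cal B}(\tau)}-\ln b_m\big]-\ln2 .
\end{align*}
The state ${\cal B}(\tau)$ is separable between the copies of $A'$ and the
copies of $BB'$, so the last relative entropy is at least $E_r(\hat\rho_m)$.
By the asymptotic continuity of $E_r$ \cite{dh}, this differs from
$E_r(\superop(\rho)^{\otimes m})$ by $o(m)$.  We divide by $m$, let
$m\to\infty$, and then let $\gamma\to0$.  Lemma 2 follows.

Any key protocol can be carried out coherently, with unchanged channel
inputs, so that it ends in an approximate private state \cite{hhho,dsw}.
Summing Lemma 2 over $n$ uses shows that this final state $\rho_f$ satisfies
\begin{equation}
  E_r^\infty(\rho_f)\leq n\Big[\kappa(M_{10})\,\beta\ln\frac1\beta
   +\beta\Big(1+\frac1g\ln\frac1{s^2}\Big)\Big].  \label{final}
\end{equation}

It remains to compare $E_r^\infty$ with the key length; we follow
\cite{falco}.  Suppose $\rho_f$ has fidelity at least $1-\alpha$ with a
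private state having $k$ key values.  There is a ``privacy test'' that
$\rho_f$ passes with probability at least $1-\alpha$, and that every
separable state passes with probability at most $1/k$ \cite{wtb}.  A product
of such tests is again a privacy test.  A separable state of $m$ copies
therefore passes $r$ or more of the $m$ tests with probability at most
$2^mk^{-r}$.  For $r=\lceil(1-\alpha-\gamma)m\rceil$, the state
$\rho_f^{\otimes m}$ does so with probability tending to one.  Monotonicity
of relative entropy under this measurement gives
\[
  E_r^\infty(\rho_f)\geq(1-\alpha)\ln k-\ln2 .
\]
Combining this with Equation~\ref{final}, and letting $n\to\infty$ and
$\alpha\to0$, we obtain the upper bound on $K(\beta)$ and hence on
$Q_2(\beta)$.  The theorem is proved.

\section{Additivity at low cost}

Each of our capacities is at most $2\ln d$.  A capacity per unit cost is
therefore finite exactly when its coefficient $\kappa$ vanishes.  The
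theorem gives the following complete criteria.
\begin{itemize}
\item The classical capacity per unit cost is finite if and only if every
  output of the channel is supported within the support of $\sigma^B$.
\item The quantum and private capacities per unit cost are finite if and
  only if $M_{10}\leq M_{01}$, that is, no input makes Bob click more often
  than Eve.
\item The two-way capacities per unit cost are finite if and only if
  $M_{10}=0$, that is, Bob never clicks alone.
\item The entanglement-assisted capacity per unit cost is finite if and only
  if $M_{01}=\Pi$, that is, every excitation makes Eve click alone.
\end{itemize}
The first item shows that the support criterion of \cite{sw} remains valid
for entangled codewords.  For the signals of Equation~\ref{swformula}, the
theorem also gives the rate of divergence: $C(\beta)/\beta$ grows like
$\ln(1/\beta)$ times $\max_k\tr(\pi_1^B\rho_k)/c_k$.  The second item shows
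that the sufficient condition of \cite{siddhu,singhdatta} for positive
quantum capacity, applied at $\ket0$, is necessary and sufficient for
infinite quantum capacity per unit cost.

Now use two channels together, with cost $G\otimes1+1\otimes G'$.  Each of
the operators $M_{10}+M_{11}$, $\Delta$ and $M_{10}$ has the form $D_1-D_2$,
where $D_1$ and $D_2$ are among
\[
  1,\qquad V^\dagger\pi_0^BV,\qquad V^\dagger\pi_0^EV,\qquad
  V^\dagger(\pi_0^B\otimes\pi_0^E)V .
\]
These lie between $0$ and $1$, and they are multiplicative under tensor
products of channels.  If the separate coefficients are $\kappa$ and
$\kappa'$, then
\begin{align*}
  D_1\otimes D_1'-D_2\otimes D_2'
  &=(D_1-D_2)\otimes D_1'+D_2\otimes(D_1'-D_2')\\
  &\leq\max(\kappa,\kappa')\,(G\otimes1+1\otimes G').
\end{align*}
Leaving one channel idle attains this bound.  So for each of $C$, $P$, $Q$,
$Q_2$ and $K$, the joint coefficient is $\max(\kappa,\kappa')$.  To leading
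order Alice should spend her whole budget on the better channel.  In
particular, two channels with finite capacity per unit cost cannot combine
into one with infinite capacity per unit cost.

As an example, take the dephrasure channel, which applies a phase flip with
probability $p$ and then erases with probability $q\in(0,1)$.  Its coherent
information is known to be superadditive \cite{dephrasure}.  With
$G=\proj1$, the four operators are multiples of $\proj1$, with coefficients
\[
  M_{10}=(1-q)(1-2p)^2,\quad M_{11}=4p(1-p)(1-q),\quad M_{01}=q,\quad
  M_{00}=0 .
\]
Its quantum and private capacities are thus both equal to
\[
  \max\{0,\,(1-q)(1-2p)^2-q\}\;\beta\ln(1/\beta)+O(\beta).
\]

Additivity does not extend to the next order.  Let $V_0$ be the isometry of
any channel $\superop_0$, with unconstrained quantum capacity $Q_0$.  Adjoin
a new state $\ket0$ to its input and to each of its two outputs.  Put
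$V\ket0=\ket0\ket0$, let $V=V_0$ on the excited subspace, and take $G=\Pi$.
For $n$ uses, the states of Bob and Eve are block diagonal in the set $I$ of
excited positions, with the same weights $p_I$.  The entropy of the weights
cancels from the coherent information, which is therefore at most
$\sum_Ip_I|I|Q_0\leq n\beta Q_0$.  Time sharing with the idle state attains
this rate, so
\begin{equation}
  Q(\beta)=\beta\,Q_0 .
\end{equation}
The $O(\beta)$ term in the theorem thus cannot be replaced by $o(\beta)$.
Its coefficient inherits superactivation \cite{smithyard} and the need for
unboundedly many channel uses \cite{cubitt}.

\section{Remarks}

At low cost, four operators on one input system determine the leading
behavior of six capacities.  The lower bounds for the one-way tasks come
from known log-singularities.  The new ingredients are the uniform expansion
of Lemma 1 and the bound of Lemma 2, which supply converses for all
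finite-dimensional channels.  They show that entanglement between channel
uses gains at most a constant amount of information per excitation.

That constant depends on the dimensions of the channel and on the least
positive eigenvalue of $\sigma^B$.  Some dependence on the latter is
unavoidable, since a little added noise can remove Bob's kernel and make
$\kappa$ vanish.  Our proof therefore does not cover bosonic channels with
thermal noise, and an extension to them would be of interest.  We have also
assumed a unique free state.  With a larger free subspace, the capacity at
$\beta=0$ is already that of an arbitrary channel.

Lemma 1 itself makes no reference to channels or to cost.  It may be useful
in other problems where a small perturbation acts on one part of a large
entangled system.

\begin{thebibliography}{99}

\bibitem{sw} B. Schumacher and M. D. Westmoreland, ``Relative entropy in
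quantum information theory,'' arXiv:quant-ph/0004045.

\bibitem{holevo} A. S. Holevo, ``Entanglement-assisted capacities of
constrained quantum channels,'' Theory Probab. Appl. {\bf 48}, 243 (2004).

\bibitem{wildeqi} M. M. Wilde and H. Qi, ``Energy-constrained private and
quantum capacities of quantum channels,'' IEEE Trans. Inf. Theory {\bf 64},
7802 (2018).

\bibitem{privacy} B. Schumacher and M. D. Westmoreland, ``Quantum privacy
and quantum coherence,'' Phys. Rev. Lett. {\bf 80}, 5695 (1998).

\bibitem{dsw} N. Davis, M. E. Shirokov and M. M. Wilde, ``Energy-constrained
two-way assisted private and quantum capacities of quantum channels,''
arXiv:1801.08102.

\bibitem{verdu} S. Verd\'u, ``On channel capacity per unit cost,'' IEEE
Trans. Inf. Theory {\bf 36}, 1019 (1990).

\bibitem{jarzyna} M. Jarzyna, ``Classical capacity per unit cost for quantum
channels,'' Phys. Rev. A {\bf 96}, 032340 (2017).

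\bibitem{dpw} D. Ding, D. S. Pavlichin and M. M. Wilde, ``Quantum channel
capacities per unit cost,'' arXiv:1705.08878.

\bibitem{hastings} M. B. Hastings, ``Superadditivity of communication
capacity using entangled inputs,'' Nature Phys. {\bf 5}, 255 (2009).

\bibitem{lwzg} K. Li, A. Winter, X. Zou and G. Guo, ``Private capacity of
quantum channels is not additive,'' Phys. Rev. Lett. {\bf 103}, 120501
(2009).

\bibitem{smithyard} G. Smith and J. Yard, ``Quantum communication with
zero-capacity channels,'' Science {\bf 321}, 1812 (2008).

\bibitem{cubitt} T. Cubitt {\em et al.}, ``Unbounded number of channel uses
may be required to detect quantum capacity,'' Nature Commun. {\bf 6}, 6739
(2015).

\bibitem{siddhu} V. Siddhu, ``Entropic singularities give rise to quantum
transmission,'' arXiv:2003.10367.

\bibitem{singhdatta} S. Singh and N. Datta, ``Detecting positive quantum
capacities of quantum channels,'' arXiv:2105.06327.

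\bibitem{lownoise} S. Bhalerao {\em et al.}, ``Single-letter quantum
capacity of low-noise channels,'' arXiv:2612.22841.

\bibitem{falco} A. Falco, F. A. Mele, L. Lami and V. Giovannetti,
``Energy-constrained two-way capacities of the pure-loss channel,''
arXiv:2610.12365.

\bibitem{pirandola} S. Pirandola, ``Energy-constrained two-way capacities of
pure-loss and quantum-limited amplifier channels,'' arXiv:2610.06832.

\bibitem{pirandolaAD} S. Pirandola, ``Improved two-way capacity upper bounds
for amplitude-damping channels,'' arXiv:2611.29650.

\bibitem{zhuang} Q. Zhuang, ``Near-optimality and exact optimality of
thermal encoding over bosonic thermal-loss channels,'' arXiv:2612.27473.

\bibitem{gour} G. Gour and S. Friedland, ``The minimum entropy output of a
quantum channel is locally additive,'' arXiv:1105.6122.

\bibitem{kaltonpeck} N. J. Kalton and N. T. Peck, ``Twisted sums of sequence
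spaces and the three space problem,'' Trans. Amer. Math. Soc. {\bf 255}, 1
(1979).

\bibitem{birman} M. Sh. Birman and M. Solomyak, ``Double operator integrals
in a Hilbert space,'' Integr. Equ. Oper. Theory {\bf 47}, 131 (2003).

\bibitem{ck} I. Csisz\'ar and J. K\"orner, ``Broadcast channels with
confidential messages,'' IEEE Trans. Inf. Theory {\bf 24}, 339 (1978).

\bibitem{ssw} G. Smith, J. A. Smolin and A. Winter, ``The quantum capacity
with symmetric side channels,'' IEEE Trans. Inf. Theory {\bf 54}, 4208
(2008).

\bibitem{dw} I. Devetak and A. Winter, ``Distillation of secret key and
entanglement from quantum states,'' Proc. R. Soc. A {\bf 461}, 207 (2005).

\bibitem{vp} V. Vedral and M. B. Plenio, ``Entanglement measures and
purification procedures,'' Phys. Rev. A {\bf 57}, 1619 (1998).

\bibitem{cmh} M. Christandl and A. M\"uller-Hermes, ``Relative entropy
bounds on quantum, private and repeater capacities,'' Commun. Math. Phys.
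{\bf 353}, 821 (2017).

\bibitem{gb} L. Gurvits and H. Barnum, ``Largest separable balls around the
maximally mixed bipartite quantum state,'' Phys. Rev. A {\bf 66}, 062311
(2002).

\bibitem{dh} M. J. Donald and M. Horodecki, ``Continuity of relative entropy
of entanglement,'' Phys. Lett. A {\bf 264}, 257 (1999).

\bibitem{hhho} K. Horodecki, M. Horodecki, P. Horodecki and J. Oppenheim,
``General paradigm for distilling classical key from quantum states,'' IEEE
Trans. Inf. Theory {\bf 55}, 1898 (2009).

\bibitem{wtb} M. M. Wilde, M. Tomamichel and M. Berta, ``Converse bounds for
private communication over quantum channels,'' IEEE Trans. Inf. Theory
{\bf 63}, 1792 (2017).

\bibitem{dephrasure} F. Leditzky, D. Leung and G. Smith, ``Dephrasure
channel and superadditivity of coherent information,'' Phys. Rev. Lett.
{\bf 121}, 160501 (2018).

\end{thebibliography}

\end{document}
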